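# A short proof of Rădulescu's splitting theorem for almost normal subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be an almost normal subgroup of a countable group $G$, with Schlichting completion $\mathcal G$. Rădulescu showed that extensions to $G$ of the regular representation of $\Gamma$ correspond to equivariant tensor splittings of $L^\infty(\mathcal G)\rtimes G$. He used this to express the Ramanujan–Petersson problem through automorphisms of a factor. We give a short proof. The smooth part of the crossed product acts faithfully on $\ell^2G$, and there the theorem becomes Fell's absorption principle. The formula for the Hecke operators and the classification of extensions follow directly.

## 1. Introduction

The main theorem of [R] is its Theorem 3; numbering and wording refer to the arXiv version. It says that the existence of each of the following objects implies the existence of the others:

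- (i) a projective representation of $G$ extending the regular representation of $\Gamma$;
- (ii) a representation of an operator system of cosets;
- (iii) a representation of $G$ of a special form in a groupoid von Neumann algebra;
- (iv) an equivariant system of matrix units in $L^\infty(\mathcal G)\rtimes G$.

The splitting (Corollary 4), the description of Hecke operators (Theorem 5) and the lifting theorem (Theorem 2) are derived from it.

**Previous proofs.** The equivalence (i)⇔(ii) comes from [R1]. The passage from (i) to (ii) is also treated in Ozawa's notes [R3] and, in higher multiplicity, in [R2, R4]. In [R, §§5–6], the implication (i)⇒(iii) is proved by developing a Jones basic construction for pairs of isomorphic subfactors and passing to an inductive limit. A second proof [R, §8] combines [R2] with coset computations in a crossed product by $\mathcal G\times G^{\mathrm{op}}$. The return (iv)⇒(ii) goes through affiliated operators and the reduced Hecke C\*-algebra. I know of no other proof of the full theorem.

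**What is new.** The formulas relating the four objects are Rădulescu's. The contribution here is the proof, which has three steps.

1. Before choosing any representation, we move the problem from the crossed product to $B(\ell^2G)$ by evaluating operator fields at the identity.
2. One elementary lemma, a form of Fell absorption, gives both (i)⇔(iv) and the correspondence between (iii) and (iv).
3. The operators attached to double cosets in (ii) and (iii) are adjacency matrices of graphs of bounded degree, written in the matrix units of (iv).

The only structural input is the commutation theorem for a trace. We use no subfactor theory, no unbounded operators and no result of [R] or [R1]–[R4]. The projective case is included. The i.c.c. and equal-index assumptions of [R] are not needed.

Sections 3 and 4 contain the whole proof of the main theorem, and Section 5 proves its consequences. Four phrases in the printed statements of [R] are false if read literally. We use the corrected wording, and Section 6 shows that each correction is necessary.

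## 2. Statements

### Groups

As in [R], $G$ is countable, each $\Gamma_g=\Gamma\cap g\Gamma g^{-1}$ has finite index in $\Gamma$, and $\bigcap_g\Gamma_g=\{e\}$. The Schlichting completion $\mathcal G$ is a second countable, totally disconnected, locally compact group containing $G$ densely. The closure $K$ of $\Gamma$ is compact open, and $G\cap K=\Gamma$. Thus $\mathcal G=GV$ for every open subgroup $V$. Let $\mu$ be the left Haar measure with $\mu(K)=1$.

Put $I=\Gamma\backslash G=K\backslash\mathcal G$, with base point $o=\Gamma$. The letters $a,b,c$ denote elements of $I$, and $C$ denotes a double coset of $\Gamma$. The set $ab^{-1}$ is a double coset, and
$$ab^{-1}=C\iff a\subset Cb\iff b\subset C^{-1}a. \tag{1}$$

### Algebras

Fix a normalized 2-cocycle $\varepsilon:G\times G\to\mathbb T$; for ordinary representations, $\varepsilon=1$. The algebra $M=L^\infty(\mathcal G)\rtimes_\varepsilon G$ is generated by $L^\infty(\mathcal G)$ and unitaries $u_g$ with
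$$u_gu_h=\varepsilon(g,h)u_{gh},\qquad u_gfu_g^*=f(g^{-1}\,\cdot\,).$$
The measure $\mu$ gives it a semifinite trace $\operatorname{Tr}$. The group $\mathcal G$ acts continuously on $M$ by
$$\beta_y(f)=f(\,\cdot\,y),\qquad \beta_y(u_g)=u_g .$$
We use left actions throughout; inversion converts them to actions of $G^{\mathrm{op}}$.

Let $p_a\in L^\infty(\mathcal G)$ be the indicator of the closure of $a$, so that $\beta_y(p_a)=p_{ay^{-1}}$. Put
$$p=p_o,\qquad P=pMp=L^\infty(K)\rtimes_\varepsilon\Gamma .$$
Since $\Gamma$ acts freely and ergodically on $K$, the algebra $P$ is a finite factor.

Let $r_g$ be the canonical unitaries of $M\rtimes_\beta G$. In the notation of [R], $r_g=1\otimes g^{-1}$, and $p(M\rtimes_\beta G)p$ is $\mathcal L((G\times G^{\mathrm{op}})\rtimes L^\infty(K,\mu))$.

The $u_g$ generate the twisted group algebra $LG$, which also acts on $\ell^2G$. Let $J(x\delta_e)=x^*\delta_e$ and $\rho_g=Ju_gJ$. Then $\rho_g$ is right multiplication by $u_g^*$, the cocycle of $\rho$ is $\bar\varepsilon$, and $\rho(G)'=LG$. We identify $L\Gamma$ with $pL\Gamma\subset P$. The trace-preserving expectations onto it are denoted by $E_\Gamma:LG\to L\Gamma$ and $E:P\to L\Gamma$.

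An element $x\in LG$ is *supported on* $A\subset G$ if $x\delta_e\in\ell^2(A)$. Let $\mathcal{SO}$ be the linear span of the indicators of the sets $g\Gamma h$. For a linear map $t$ on $\mathcal{SO}$, write $t(A)=t(1_A)$.

### The main theorem

**Theorem A** ([R, Theorem 3]). *The following four sets are in explicit bijection. In particular, if one is nonempty, all are.*

**(i)** *Extensions, that is, unitary $\varepsilon$-representations $\pi$ of $G$ on $\ell^2\Gamma$ with $\pi_\gamma=u_\gamma|_{\ell^2\Gamma}$ for $\gamma\in\Gamma$.*

**(ii)** *Linear maps $t:\mathcal{SO}\to LG$ such that $t(g\Gamma h)$ is supported on $g\Gamma h$ and*
$$t(\Gamma)=1,\qquad t(g\Gamma)^*=t(\Gamma g^{-1}),\qquad t(g\Gamma)\,t(\Gamma h)=t(g\Gamma h). \tag{2}$$

**(iii)** *Unitary representations of $G$ in $p(M\rtimes_\beta G)p$ of the form*
$$U_g=p\,X_{\Gamma g\Gamma}\,r_g\,p,$$
*where each $X_C\in LG$ is supported on $C$.*

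**(iv)** *Families $(v_{a,b})_{a,b\in I}$ in $M$ such that*
$$v_{a,a}=p_a,\qquad v_{a,b}^*=v_{b,a},\qquad v_{a,b}v_{b,c}=v_{a,c}, \tag{3}$$
*and $\beta_g(v_{a,b})=v_{ag^{-1},bg^{-1}}$ for $g\in G$.*

*In (iii) one can take $X_C=t(C)$. Then $X_C^*=X_{C^{-1}}$, so $X_C$ is self-adjoint whenever $C=C^{-1}$.*

Any $\varepsilon$-representation whose restriction to $\Gamma$ is equivalent to the regular one is unitarily equivalent to an extension.

### Its consequences

Recall the canonical map $\Phi:G\to\operatorname{Out}(P)$ of [R, Definition 1], defined when $\mathcal G$ is unimodular. Put $K_g=K\cap gKg^{-1}$ and $q_g=1_{K_g}$. Conjugation by $g$ induces the isomorphism
$$\operatorname{Ad}u_g\circ\beta_g:\ q_{g^{-1}}Pq_{g^{-1}}\to q_gPq_g .$$
Choose representatives $\gamma_i$ of $\Gamma/\Gamma_{g^{-1}}$ and $\gamma_i'$ of $\Gamma/\Gamma_g$. By unimodularity there are equally many of each. Then $\Phi(g)$ is the class of the amplified isomorphism
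$$\vartheta_g(u_{\gamma_i}xu_{\gamma_j}^*)=u_{\gamma_i'}\,u_g\beta_g(x)u_g^*\,u_{\gamma_j'}^*,\qquad x\in q_{g^{-1}}Pq_{g^{-1}}. \tag{4}$$

Let $\kappa_y\delta_a=\delta_{ay^{-1}}$ be the quasi-regular representation on $\ell^2I$. Superscripts will denote fixed-point algebras.

**Theorem B** ([R, Corollary 4, Theorems 5 and 2]). *Let $\pi,t,U,v$ correspond under Theorem A, and put $\sigma_g=J\pi_gJ$. Then $\mathcal G$ is unimodular, and*
$$\alpha_y(x)=v_{o,oy^{-1}}\,\beta_y(x)\,v_{oy^{-1},o} \tag{5}$$
*defines a continuous action of $\mathcal G$ on $P$ with the following properties.*

**(a) Splitting.** *There is an isomorphism $M\cong P\,\bar\otimes\,B(\ell^2I)$ under which $\beta_y=\alpha_y\otimes\operatorname{Ad}\kappa_y$.*

**(b) Hecke operators.** *For $g\in C$ and $x\in L\Gamma$,*
$$|C/\Gamma|\;E(\alpha_g(x))=\sum_{h\Gamma\subset C}\sigma_hx\sigma_h^*=E_\Gamma\big(t(C)\,x\,t(C)^*\big).$$
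*These maps define a $*$-representation of the Hecke algebra on $\ell^2\Gamma$. It is unitarily equivalent to the representation in [R1] on the $\Gamma$-invariant vectors of $\pi\otimes\bar\pi$, namely $T\mapsto\sum_{h\Gamma\subset C}\pi_hT\pi_h^*$ on $L^2(\pi(\Gamma)')$.*

**(c) Lifting.** *The action $\alpha|_G$ lifts $\Phi$. The automorphism $\alpha_g$ maps $P^{K_{g^{-1}}}$ onto $P^{K_g}=\ell^\infty(\Gamma/\Gamma_g)\rtimes_\varepsilon\Gamma$. The fixed-point algebra of $\alpha|_\Gamma$ is $L\Gamma$.*

**(d) Classification.** *The action $\alpha'$ of any other extension $\pi'$ is a cocycle perturbation of $\alpha$. Unitary equivalence classes of extensions correspond bijectively to the classes in $H^1_\alpha(G,\mathcal U(P))$ that are trivial on $\Gamma$. The actions $\alpha$ and $\alpha'$ are conjugate by an inner automorphism if and only if $\pi'\cong\chi\pi$ for a character $\chi$ of $G$ that is continuous in the topology of $\mathcal G$.*

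## 3. Two lemmas

Call an element of $M$ *smooth* if it lies in $M^V$ for some compact open subgroup $V\subset\mathcal G$. The smooth elements form a $*$-algebra containing $LG$ and all the $p_a$.

**Lemma 1 (evaluation).** *The smooth elements have a faithful $*$-representation on $\ell^2G$ that maps $M^V$ onto $\rho(G\cap V)'$ for each $V$. In it, $LG$ acts as usual, $p_a$ is the projection onto $\ell^2(a)$, and $\beta_g$ becomes $\operatorname{Ad}\rho_g$ for $g\in G$.*

*Proof.* Identify $L^2(M,\operatorname{Tr})$ with $L^2(\mathcal G,\ell^2G)$ by $u_hf\mapsto f(\cdot)\delta_h$. Right multiplication by $f\in L^\infty(\mathcal G)$ is multiplication by the scalar function $f$. Right multiplication by $u_g^*$ is $\xi\mapsto\rho_g\xi(g^{-1}\,\cdot\,)$.

By the commutation theorem, $M$ is the commutant of these operators. The operators commuting with all scalar functions are the decomposable ones. (Both facts are in [T, Chapters IV–V].) Hence
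$$M=\{T\in L^\infty(\mathcal G,B(\ell^2G)) :\ T(gy)=\rho_gT(y)\rho_g^*\ \text{ a.e., for all } g\in G\}.$$
Here $x\in LG$ is the constant field $x$. A function $f$ is the field whose value at $y$ is multiplication by $h\mapsto f(hy)$. Checking on these generators gives $(\beta_zT)(y)=T(yz)$.

A field $T\in M^V$ therefore has a unique representative that is constant on the open cosets $yV$. It satisfies
$$T(gk)=\rho_gT(e)\rho_g^*\qquad(g\in G,\ k\in V).$$
Since $\mathcal G=GV$, the value $T(e)$ determines $T$. Conversely, this formula consistently defines an element of $M^V$ exactly when $T(e)$ commutes with $\rho(G\cap V)$. So $T\mapsto T(e)$ is the required representation. ∎

From now on we identify smooth elements with operators on $\ell^2G$.

The second lemma is Fell's absorption principle, $\operatorname{Ind}_\Gamma^G(\sigma|_\Gamma)\cong\sigma\otimes\kappa$, and its converse, written with matrix units.

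Let $s$ be a projective unitary representation of $G$ in a von Neumann algebra $N$, with normalized cocycle $\omega$. Let $(p_a)_{a\in I}$ be orthogonal projections in $N$ with $s_g^*p_as_g=p_{ag}$, and put $p=p_o$. An *$s$-system* is a family $(v_{a,b})$ in $N$ satisfying (3) and $s_g^*v_{a,b}s_g=v_{ag,bg}$.

**Lemma 2 (absorption).** *The formula*
$$\sigma_g=s_g\,v_{og,o}=v_{o,og^{-1}}\,s_g \tag{6}$$
*is a bijection from $s$-systems onto $\omega$-representations $\sigma:G\to\mathcal U(pNp)$ with $\sigma_\gamma=s_\gamma p$ for $\gamma\in\Gamma$.*

*Proof.* Given $v$, we have $\sigma_g^*\sigma_g=\sigma_g\sigma_g^*=p$ and $\sigma_\gamma=s_\gamma p$. Moreover,
$$\sigma_g\sigma_h=s_gs_h\,v_{ogh,oh}\,v_{oh,o}=\omega(g,h)\,\sigma_{gh}.$$

Given $\sigma$, the two cocycles cancel, so
$$s_{gh}^*\sigma_{gh}=s_h^*\,(s_g^*\sigma_g)\,\sigma_h .$$
Taking $g\in\Gamma$ shows that $w_{oh}:=s_h^*\sigma_h$ depends only on the coset $oh$. The same identity then reads $w_{ah}=s_h^*w_a\sigma_h$. Also $w_a^*w_a=p$ and $w_aw_a^*=p_a$. Hence $v_{a,b}=w_aw_b^*$ is an $s$-system. The two constructions are mutually inverse because $v_{a,o}=w_a$. ∎

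## 4. Proof of Theorem A

Let $v$ be as in (iv). The stabilizer $V\subset\mathcal G$ of a pair $(a,b)$ is compact open. Its dense subgroup $G\cap V$ fixes $v_{a,b}$, so $v_{a,b}\in M^V$. Likewise, in a $\rho$-system in $B(\ell^2G)$, the entry $v_{a,b}$ commutes with $\rho(G\cap V)$. By Lemma 1, **the families in (iv) are exactly the $\rho$-systems in $B(\ell^2G)$.**

### (i)⇔(iv)

The map $\pi\mapsto\sigma=J\pi J$ identifies extensions with $\bar\varepsilon$-representations on $\ell^2\Gamma=p\,\ell^2G$ satisfying $\sigma_\gamma=\rho_\gamma p$. Apply Lemma 2 with $s=\rho$.

### Adjacency operators

Given a $\rho$-system, put
$$X_C=\sum_{ab^{-1}=C}v_{a,b}.$$
This is the image of a $0$–$1$ matrix under the normal representation of $B(\ell^2I)$ defined by $v$. By (1), the matrix has $|\Gamma\backslash C|$ ones in each column and $|\Gamma\backslash C^{-1}|$ in each row, so it is bounded. It is invariant under $(a,b)\mapsto(ag,bg)$, so $X_C\in\rho(G)'=LG$. Clearly
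$$X_\Gamma=1,\qquad X_C^*=X_{C^{-1}},\qquad v_{a,b}=p_aX_{ab^{-1}}p_b. \tag{7}$$

Define $\phi:G\to\mathbb C$ coset by coset, by $1_a\phi=v_{a,o}\delta_e$. Then
$$X_C(1_b\phi)=\sum_{a\subset Cb}v_{a,b}v_{b,o}\delta_e=1_{Cb}\,\phi. \tag{8}$$
For $b=o$ this says $X_C\delta_e=1_C\phi$. Thus $X_C$ is supported on $C$.

### (iii)⇔(iv)

Apply Lemma 2 with $N=M\rtimes_\beta G$ and $s=r$. The families in (iv) are the $r$-systems that lie in $M$. For such a system, (6) and (7) give the representation
$$U_g=v_{o,og^{-1}}r_g=pX_{\Gamma g\Gamma}\,p_{og^{-1}}r_g=pX_{\Gamma g\Gamma}\,r_g\,p .$$

Conversely, let $U$ be as in (iii). Then $U_\gamma=U_er_\gamma=r_\gamma p$, so $U$ comes from a unique $r$-system. That system lies in $M$, because
$$v_{og,o}=r_g^*U_g=\beta_{g^{-1}}(pX_{\Gamma g\Gamma})\,p\in M .$$

### (ii)⇔(iv)

For a linear map $t$ with the stated supports, (2) is equivalent to
$$t(\Gamma)=1,\qquad t(C)^*=t(C^{-1}),\qquad t(C)\,t(b)=t(Cb)\qquad\text{for all }C,b. \tag{9}$$
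Indeed, write $C=\bigsqcup_i g_i\Gamma$ and $b=\Gamma h$. The last two identities in (9) read
$$\sum_i t(g_i\Gamma)^*=\sum_i t(\Gamma g_i^{-1}),\qquad \sum_i t(g_i\Gamma)t(\Gamma h)=\sum_i t(g_i\Gamma h).$$
In the first, the $i$-th terms on both sides are supported on $\Gamma g_i^{-1}$. In the second, they are supported on $g_i\Gamma h$. These sets are disjoint for different $i$, so the sums agree exactly when they agree term by term.

*From $v$ to $t$.* Define $t(f)\in LG$ by $t(f)\delta_e=f\phi$. To see that this element exists, take $f=1_{g\Gamma h}$. The set $g\Gamma h$ meets finitely many double cosets; let $x$ be the sum of the corresponding $X_C$. Then $u_gE_\Gamma(u_g^*xu_h^*)u_h$ has Fourier coefficients $f\phi$.

The map $t$ is linear, has the required supports, and satisfies $t(C)=X_C$. So (7) and (8) give (9).

*From $t$ to $v$.* Put $v_{a,b}=p_a\,t(ab^{-1})\,p_b$. This family is equivariant, and (9) gives $v_{a,a}=p_a$ and $v_{a,b}^*=v_{b,a}$. The support condition gives $v_{a,o}\delta_e=t(a)\delta_e$. With $C=ab^{-1}$, we obtain
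$$v_{a,b}v_{b,o}\delta_e=p_a\,t(C)t(b)\delta_e=p_a\,t(Cb)\delta_e=t(a)\delta_e=v_{a,o}\delta_e .$$
So all the operators $v_{a,b}v_{b,c}-v_{a,c}$ annihilate $\delta_e$, the case $c\ne o$ being trivial. They are permuted by $\operatorname{Ad}\rho(G)$, and $\delta_e$ is cyclic for $\rho(G)$. Hence they vanish.

The two constructions are mutually inverse. Formula (7) recovers $v$ from $t$. The identity $v_{a,o}\delta_e=t(a)\delta_e$ recovers the values $t(a)$, which determine $t$ by (2). This proves Theorem A. ∎

**Remark on conventions.** In [R], $\mathcal{SO}$ is introduced as $\mathbb C(G/\Gamma)\otimes_{\mathbb C(\Gamma\backslash G/\Gamma)}\mathbb C(\Gamma\backslash G)$ and then identified with our span. The proof covers both definitions. The tensor product maps onto the span, so our $t$ pulls back to it. In the other direction we used only the linear relations $\sum_i t(g_i\Gamma h)=\sum_{a\subset Ch}t(a)$, which hold in the tensor product.

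One may also twist the unitaries $r_g$ by a cocycle. Lemma 2 then gives (iii) for projective $U$ with that cocycle.

## 5. Proof of Theorem B

The projections $p_a$ are equivalent, so they have equal traces. Thus $\mu(Ky)=\mu(K)$ for all $y$, and $\mathcal G$ is unimodular.

### (a) Splitting

Since $\sum_ap_a=1$, the matrix units give the usual isomorphism
$$M\to P\,\bar\otimes\,B(\ell^2I),\qquad x\mapsto\sum_{a,b}v_{o,a}xv_{b,o}\otimes e_{a,b}.$$
Equivariance of $v$ extends from $G$ to $\mathcal G$ by continuity. So $\beta_y$ acts on $1\otimes B(\ell^2I)$ as $\operatorname{Ad}\kappa_y$. It therefore preserves the relative commutant $P\otimes1$, on which it defines a continuous action $\alpha$. Applying $\beta_y$ to $x\otimes e_{o,o}$ gives (5). This proves (a).

We record two consequences. First, (5) gives $\alpha_k=\beta_k|_P$ for $k\in K$. Hence, for an open subgroup $V\subset K$, Fourier expansion and Lemma 1 give respectively
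$$P^V=\ell^\infty(K/V)\rtimes_\varepsilon\Gamma,\qquad P^V=\sigma(G\cap V)'\subset B(\ell^2\Gamma). \tag{10}$$
Second, (5) and (6) give
$$\alpha_g(x)=\sigma_gx\sigma_g^*\qquad(g\in G,\ x\in P\text{ smooth}). \tag{11}$$
So $\alpha$ is also the action that [R] obtains from $\operatorname{Ad}\pi$ on the tower of commutants.

### (b) Hecke operators

We have $E=\int_K\alpha_k\,dk$, as one checks on the elements $fu_\gamma$. For $x\in L\Gamma$, the element $\alpha_y(x)$ depends only on $yK$. The group $K$ permutes the cosets in $KgK/K=C/\Gamma$ transitively. Therefore
$$|C/\Gamma|\;E(\alpha_g(x))=\sum_{h\Gamma\subset C}\alpha_h(x)=\int_{KgK}\alpha_y(x)\,dy. \tag{12}$$
Together with (11), this is the first equality in (b).

As an element of $LG$, the operator $x$ is $\beta$-invariant and commutes with every $p_a$. The second equality follows:
$$E_\Gamma(X_CxX_C^*)\,p=pX_CxX_C^*p=\sum_{a\subset C^{-1}}v_{o,a}\,x\,v_{a,o}=\sum_{h\Gamma\subset C}\alpha_h(x).$$

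The action $\alpha$ preserves the unique trace of $P$, so it gives a unitary representation of $\mathcal G$ on $L^2(P)$. By (12), our maps are its integrated form on the $K$-fixed vectors. They therefore form a $*$-representation of the Hecke algebra $C_c(K\backslash\mathcal G/K)$.

Finally, $T\mapsto JT^*J$ extends to a unitary $L^2(\pi(\Gamma)')\to L^2(L\Gamma)$. It carries $\sum_h\operatorname{Ad}\pi_h$ to $\sum_h\operatorname{Ad}\sigma_h$.

### (c) Lifting

With the notation of (4), put
$$Z=\sum_i u_{\gamma_i'}\,q_g\,u_g\,u_{\gamma_i}^*\in M.$$
Since $q_gu_g=u_g\beta_g(q_{g^{-1}})$, the $i$-th summand is a partial isometry from $\beta_g(1_{\gamma_iK_{g^{-1}}})$ to $1_{\gamma_i'K_g}$. Hence $Z^*Z=\beta_g(p)$ and $ZZ^*=p$, and (4) says that $\vartheta_g(x)=Z\beta_g(x)Z^*$ for $x\in P$. Comparison with (5) gives
$$\alpha_g=\operatorname{Ad}(v_{o,og^{-1}}Z^*)\circ\vartheta_g,\qquad v_{o,og^{-1}}Z^*\in\mathcal U(P).$$
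So $\alpha$ lifts $\Phi$. The other assertions follow from (10), the identity $gK_{g^{-1}}g^{-1}=K_g$, and the density of $\Gamma$ in $K$.

### (d) Classification

For another extension $\pi'$, put
$$c'_g=\sigma'_g\sigma_g^*=v'_{o,og^{-1}}\,v_{og^{-1},o}\in\mathcal U(P).$$
By (11), $c'_{gh}=c'_g\alpha_g(c'_h)$. By (5), $\alpha'_g=\operatorname{Ad}c'_g\circ\alpha_g$. Also $c'|_\Gamma=1$.

Conversely, let $c'$ be any cocycle with $c'|_\Gamma=1$. For $\gamma\in\Gamma_g$,
$$\alpha_\gamma(c'_g)=c'_{\gamma g}=c'_{g(g^{-1}\gamma g)}=c'_g .$$
So $c'_g$ is smooth, and by (11) the formula $\sigma'_g=c'_g\sigma_g$ defines an extension.

Suppose two such cocycles satisfy $c''_g=w\,c'_g\,\alpha_g(w^*)$ with $w\in\mathcal U(P)$. Taking $g\in\Gamma$ gives $w\in L\Gamma$, and the relation becomes $\sigma''_g=w\sigma'_gw^*$. Conversely, any unitary intertwining $\sigma'$ and $\sigma''$ lies in $\sigma(\Gamma)'=L\Gamma$, so it makes the cocycles cohomologous. This proves the statement about $H^1$.

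It remains to treat inner conjugacy. As $P$ is a factor, $\alpha'=\operatorname{Ad}w\circ\alpha\circ\operatorname{Ad}w^*$ holds exactly when
$$c'_g=\chi(g)\,w\,\alpha_g(w^*)\qquad(g\in G) \tag{13}$$
for some scalars $\chi(g)$. The cocycle identity then makes $\chi$ a character.

On $\Gamma$, equation (13) says $\alpha_\gamma(w)=\chi(\gamma)w$. So $k\mapsto w^*\alpha_k(w)$ is a continuous character of the profinite group $K$, and its kernel $V$ is open. Thus $w\in P^V$. Also $\chi$ is trivial on $G\cap V$, hence continuous. By (11), equation (13) becomes
$$\sigma'_g=\chi(g)\,w\sigma_gw^*,$$
which gives $\pi'\cong\bar\chi\pi$.

Conversely, suppose this last display holds for a unitary $w$ on $\ell^2\Gamma$ and a continuous character $\chi$. Then $\chi$ is trivial on $G\cap V$ for some open subgroup $V\subset K$. So $w\in\sigma(G\cap V)'=P^V$, and (13) follows. ∎

### Two reformulations

**The coordinate-free form** (compare [R, Corollary 6]). In (a), put $\theta_g=1\otimes\kappa_g$. Then $\operatorname{Ad}\theta_g$ agrees with $\beta_g$ on the $p_a$, and $\beta_g(\theta_h)=\theta_{ghg^{-1}}$. The $\theta_g$ and the $p_a$ generate the type I factor $1\otimes B(\ell^2I)$. Its relative commutant is $P\otimes1$, on which $\beta$ acts as $\alpha$.

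**The Ramanujan–Petersson problem** (compare [R, §2]). Let $W$ be the representation of $\mathcal G$ on $L^2(P)\ominus\mathbb C1$, and let $\lambda$ be the regular representation of $\mathcal G$. Let $V\subset K$ be an open subgroup. By (10), (11) and the computation (12), the Hecke operators of level $G\cap V$ on the complement of the constants are the $W(f)$ with $f\in C_c(V\backslash\mathcal G/V)$.

The Ramanujan–Petersson estimates are the inequalities $\|W(f)\|\le\|\lambda(f)\|$. As $V$ varies, these $f$ are dense in $L^1(\mathcal G)$. So the estimates hold at all levels exactly when $W$ is weakly contained in $\lambda$.

This implies weak containment of the restrictions to $G$, which is the form used in the comment following [R, Theorem 5]. We make no claim about the converse implication for general pairs.

## 6. The wording of the original statements

This section is not used in the proofs. It justifies the four places where our statements differ from the printed Theorems 2 and 3 of [R].

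For the first three, take $G=PGL_2^+(\mathbb Q)\subset PSL_2(\mathbb R)$. Let $\Gamma$ be the kernel of $PSL_2(\mathbb Z)\to PSL_2(\mathbb F_3)\cong A_4$. Let $\pi$ be the restriction to $G$ of the holomorphic discrete series of weight 2. Its von Neumann dimension over $PSL_2(\mathbb Z)$ is $1/12$ [GHJ, §3.3], so $\pi|_\Gamma$ is regular. The standing assumptions of [R] hold.

**1. Self-adjointness.** Theorem 3(iii) of [R] asks that every $X_C$ be self-adjoint. If $g\in PSL_2(\mathbb Z)$ has image of order 3 in $A_4$, then $C=\Gamma g\Gamma$ is disjoint from $C^{-1}$. No nonzero element supported on $C$ is self-adjoint. The correct condition is $X_C^*=X_{C^{-1}}$.

**2. The action of $\Gamma$.** Theorem 2(i)(b) of [R] reads $\alpha|_\Gamma=\mathrm{Id}_P$. But $\alpha_\gamma$ acts on $L^\infty(K)$ by right translation. It is the identity on $L\Gamma$, as [R, Remark 9(iv)] correctly states.

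**3. Characters.** Theorem 2(iii) of [R] omits the character in Theorem B(d). The character $\chi(g)=(-1)^{\operatorname{ord}_2\det g}$ is trivial on $\Gamma$, and $\pi$ and $\chi\pi$ give the same action $\alpha$. An intertwiner between them commutes with the dense subgroup $PSL_2(\mathbb Q)$ of $PSL_2(\mathbb R)$, so it is scalar. Since $\chi\neq1$, the two representations are inequivalent.

**4. Supports.** The support condition in Theorem A(ii) is stated in [R1] and used in the proof in [R], but it is not repeated in the statement of [R, Theorem 3]. The following variant of an argument of Connes and Jones [CJ] shows that it cannot be dropped.

Let $\mathcal G=SL_3(\mathbb Q_2)$ and $K=SL_3(\mathbb Z_2)$. By [BG], a linear group over a local field contains an open solvable subgroup or a dense free subgroup. So $SL_3(\mathbb Q)$ contains a free subgroup $G$ that is dense in $\mathcal G$. Put $\Gamma=G\cap K$. All 2-cocycles on $G$ are coboundaries, so we may take $\varepsilon=1$. Haar integration defines a linear map on $\mathcal{SO}$ with $t(g\Gamma h)=\mu(gKh)1=1$, and this map satisfies (2).

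Suppose a family as in (iv) existed. By [H], there are normalized positive definite functions $\psi_n\in c_0(G)$ converging pointwise to 1. They define completely positive maps $m_n(fu_g)=\psi_n(g)fu_g$ on $M$, commuting with $\beta$. The kernels
$$k_n(a,b)=\operatorname{Tr}\big(v_{o,a}\,m_n(v_{a,b})\,v_{b,o}\big)=\operatorname{Tr}\big(v_{a,b}^*\,m_n(v_{a,b})\big)$$
are positive definite and $\mathcal G$-invariant.

By (7), the Fourier series of $v_{a,o}$ is supported on the double coset $a\Gamma$. So $k_n(a,o)$ is an average of $\psi_n$ over $a\Gamma$, with weights independent of $n$. The continuous positive definite functions $y\mapsto k_n(oy,o)$ therefore vanish at infinity and converge to 1 uniformly on compact sets. This contradicts property (T) of the noncompact group $SL_3(\mathbb Q_2)$ [BHV, §1.4].
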